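\documentclass[11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\tT}{\widetilde{\mathcal T}}
\newcommand{\tU}{\widetilde U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Capitulation for tori]{Capitulation in N\'eron-Raynaud class groups of tori: a short proof}
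\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gonz\'alez-Avil\'es's exact sequence for the capitulation kernel of a torus over a global field. The proof compares two subgroups of one abelian group and uses no information about groups of components. It also removes the hypothesis of good reduction, at the cost of two further terms. From the same point of view we reprove his two theorems on resolutions of class groups, and we correct his statement on the capitulation cokernel.
\end{abstract}

\maketitle

\section{Introduction}

In a finite Galois extension of global fields, the ideal classes that become principal are governed by ramification and by the first cohomology group of the units. The exact sequence which expresses this goes back to Brumer and Rosen \cite{BR} and Zantema \cite{Z}; see \cite[Theorem 2.4 and Remark 2.6]{GA1} for its general form and further history, and \cite{SM} for recent applications. In \cite[Theorem 1.1]{GA3}, Gonz\'alez-Avil\'es extended the sequence to N\'eron-Raynaud class groups of arbitrary tori. His proof, the only one we know in this generality, uses Nisnevich cohomology to express the class group in terms of groups of components. It then analyzes these groups by means of results of Xarles \cite{X}, Nart and Xarles \cite{NX} and Bosch and Liu \cite{BL}. Our purpose is to show that none of this is needed.

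Fix a global field $F$, a finite Galois extension $K/F$ with group $G$, and a finite nonempty set $S$ of primes of $F$ that includes any archimedean ones. Let $U$ be the spectrum of the ring of $S$-integers of $F$ and $\tU$ its normalization in $K$. For each prime $v$ of $F$ choose a prime $w$ of $K$ above it, with decomposition group $G_w$. Let $T$ be an $F$-torus. Denote by $\cT^\circ$ and $\tT^\circ$ the identity components of the N\'eron-Raynaud models of $T$ over $U$ and of $T_K$ over $\tU$, and by $C_F$ and $C_K$ their class groups. The global and local units of $T$ are
\[
E_F=\cT^\circ(U),\qquad E_K=\tT^\circ(\tU),\qquad
E_v=\cT^\circ(\cO_v),\qquad E_w=\tT^\circ(\cO_w),
\]
where $v\notin S$ and $\cO_v\subset F_v$, $\cO_w\subset K_w$ are the complete valuation rings. Put
\begin{align*}
H^1(G,E_K)'&=\Ker\big[H^1(G,E_K)\to H^1(G,T(K))\big],\\
H^1(G_w,E_w)'&=\Ker\big[H^1(G_w,E_w)\to H^1(G_w,T(K_w))\big].
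\end{align*}
Let $j\colon C_F\to C_K^G$ be the capitulation map, and let $j'$ be the same map with values in the group of strongly ambiguous classes (see Section 2). Recall that $T$ has \emph{good reduction} at $v$ if it splits over an unramified extension of $F_v$.

\begin{theorem}\label{main}
There is a canonical exact sequence
\begin{multline*}
0\to E_K^G/E_F\to\bigoplus_{v\notin S}E_w^{G_w}/E_v\to\Ker j\to H^1(G,E_K)'\\
\xrightarrow{\ \lambda_S\ }\bigoplus_{v\notin S}H^1(G_w,E_w)'\to\Coker j'\to0,
\end{multline*}
in which $\lambda_S$ is the localization map. If $T$ has good reduction outside $S$, the first two groups vanish, and so
\[
0\to\Ker j\to H^1(G,E_K)'\xrightarrow{\ \lambda_S\ }\bigoplus_{v\notin S}H^1(G_w,E_w)'\to\Coker j'\to0
\]
is exact.
\end{theorem}

The second sequence is \cite[Theorem 1.1]{GA3}. The first requires no hypothesis on reduction, whereas the most general statement in that paper, \cite[Proposition 4.5]{GA3}, assumes that $T_K$ has good reduction over $\tU$.

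The idea is to keep the local groups $T(K_w)/E_w$ as quotients and never to compute them. The source and the target of $\lambda_S$ are then described by one and the same formula, and $\lambda_S$ is induced by an inclusion. The outline is that of the classical argument for $\Gm$ in \cite[\S2]{GA1}, and the description of the source of $\lambda_S$ for tori appears in the proof of \cite[Lemma 3.7]{GA2}. The saving lies in treating the target in the same way, directly from the adelic definition of the class group. Adeles have been used to similar effect for ambiguous class number formulas by Li and Yu \cite{LY}.

The other three theorems in the introduction of \cite{GA3} can also be handled in this setting. The one on the capitulation cokernel, \cite[Theorem 1.2]{GA3}, does not hold as stated (Example \ref{ex}).\footnote{All references to \cite{GA3} are to the arXiv text. We have not compared it with the journal version.} Here is a corrected form, in which the groups $\mathcal B$, $B_S$, $\Omega$, $H_v$ and the map $\widetilde\jmath\,'$ are those defined in Section 4.

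\begin{theorem}\label{coker}
There are canonical exact sequences $0\to\Omega\to\mathcal B\to B_S\to0$ and
\[
0\to\Coker\widetilde\jmath\,'\to\Coker j\to H^2(G,E_K)\to\mathcal B\to H^1(G,C_K)\to H^3(G,E_K).
\]
Suppose that $K$ splits $T$. Let $X$ be the character module of $T$ and $R$ the set of primes ramified in $K$. Then there is also an exact sequence
\[
0\to\Sha^2(T)\to B_S\to\bigoplus_{v\in S\cup R}H_v\to\operatorname{Hom}\big(\widehat H^0(G,X),\Q/\Z\big).
\]
\end{theorem}

The last two theorems concern an exact sequence of $F$-tori
\begin{equation}\label{res}
0\to T_1\to Q\xrightarrow{\ \varphi\ }T\to0
\end{equation}
with $Q$ quasi-trivial. When several tori are present we write $E(T)$ and $C(T)$ for $E_F$ and $C_F$.

\begin{theorem}[{\cite[Theorem 1.3]{GA3}}]\label{inv}
If $T_1$ is invertible, then \eqref{res} gives rise to an exact sequence of finitely generated abelian groups
\[
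0\to E(T_1)\to E(Q)\to E(T)\to C(T_1)\to C(Q)\to C(T)\to0.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{GA3}}]\label{fl}
If $T_1$ is flasque and has good reduction outside $S$, then \eqref{res} gives rise to an exact sequence
\[
0\to E(T_1)\to E(Q)\to E(T)\cap RT(F)\to C(T_1)\to C(Q)\to C^R(T)\to0,
\]
where $RT(F)$ is the group of points $R$-equivalent to $1$ and $C^R(T)$ is the $R$-equivalence class group (see Section 6).
\end{theorem}

In \cite{GA3} both rest on Brahm's work \cite{B} on exact sequences of N\'eron models. We use a short computation with norms instead.

Section 2 contains the definitions and one local lemma, and Section 3 proves Theorem \ref{main}. These two sections are independent of the rest. Theorems \ref{coker}, \ref{inv} and \ref{fl} are proved in Sections 4, 5 and 6, respectively.

\section{Preliminaries}

N\'eron-Raynaud models are the N\'eron lft-models of \cite[\S10.1]{BLR}. By the N\'eron mapping property, homomorphisms of tori, field extensions and Galois automorphisms induce morphisms of models, and these preserve identity components. We take two further facts from \cite[\S10.1]{BLR}: the formation of the model commutes with completion and with unramified extensions, and the identity component of the model of $\Gm^d$ is $\Gm^d$.

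Let $T$ be a torus over a non-archimedean local field $k$ with ring of integers $\cO$, and let $\cT$ be its model, so that $\cT(\cO)=T(k)$. Set
\[
T(k)^\circ=\cT^\circ(\cO),\qquad
T(k)^b=\{t\in T(k): |\chi(t)|=1\text{ for all }\chi\},
\]
where $\chi$ runs over the characters of $T$ over a separable closure of $k$. As $\cT^\circ$ is open in $\cT$, membership in $T(k)^\circ$ is tested at the closed point. Hence
\begin{equation}\label{unr}
T(k)\cap T(k')^\circ=T(k)^\circ\quad\text{for every finite unramified extension }k'/k.
\end{equation}

\begin{lemma}\label{good}
If $T$ splits over a finite unramified extension $k'/k$, then $T(k)^\circ=T(k)^b$.
\end{lemma}

\begin{proof}
Since $T_{k'}\simeq\Gm^d$, both $T(k')^\circ$ and $T(k')^b$ consist of the $d$-tuples of units of $k'$. Intersect with $T(k)$ and use \eqref{unr}.
\end{proof}

We return to the global notation, so that $E_v=T(F_v)^\circ$ and $E_w=T(K_w)^\circ$. Define the group of \emph{divisors} of $T$ by
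\[
D_F=\bigoplus_{v\notin S}T(F_v)/E_v,
\]
and write it additively. A point of $T(F)=\cT(U)$ meets the open subscheme $\cT^\circ$ over a nonempty open subset of $U$. So it has a divisor, and this divisor is zero exactly when the point lies in $E_F$. Let $P_F\simeq T(F)/E_F$ be the image of $T(F)$ in $D_F$.

By definition, $C_F$ is the restricted product of the $T(F_v)$, $v\notin S$, with respect to the $E_v$, taken modulo $\prod E_v$ and $T(F)$. In other words,
\[
C_F=D_F/P_F.
\]
Likewise $C_K=D_K/P_K$, where $D_K$ is the sum over all closed points of $\tU$, and these groups are $G$-modules. The inclusions of $F_v$ in the completions of $K$ define a map
\[
\iota\colon D_F\to D_K^G,
\]
which carries $P_F$ into $P_K^G$ and induces the capitulation map $j$. The \emph{strongly ambiguous} classes are those represented by invariant divisors. They form the subgroup $D_K^G/P_K^G$ of $C_K^G$, and $j'$ is the map $D_F/P_F\to D_K^G/P_K^G$ induced by $\iota$.

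\begin{remark}\label{compare}
These are the objects of \cite{GA3}, although they are presented differently there.

First, that paper has $\Phi_w(\kappa(w))$ in place of $T(K_w)/E_w$, where $\Phi_w$ is the group of components and $\kappa(w)$ the residue field. The reduction map $T(K_w)\to\Phi_w(\kappa(w))$ has kernel $E_w$. It is onto because a geometrically connected component has a rational point by Lang's theorem \cite{L}, and this point lifts by Hensel's lemma.

Second, the target of $j'$ is defined there as the kernel of the connecting map $C_K^G\to H^1(G,P_K)$. This kernel is the image of $D_K^G$.

Third, $j$ is defined there on $H^1_{\rm Nis}(U,\cT^\circ)$. The identification of this group with $C_F$ is the connecting map for the embedding of $\cT^\circ$ in its sheaf of integral adelic points. The inclusion of adeles gives a morphism from this embedding to the direct image of the corresponding one over $\tU$. By naturality of connecting maps, the two definitions of $j$ agree.
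\end{remark}

\section{The capitulation kernel}

Here we prove Theorem \ref{main}. The two subgroups to be compared are $P_K^G$ and $\iota D_F$, both inside $D_K^G$.

\begin{lemma}\label{ident}
There are canonical isomorphisms
\[
P_K^G/\iota P_F\simeq H^1(G,E_K)',\qquad
D_K^G/\iota D_F\simeq\bigoplus_{v\notin S}H^1(G_w,E_w)',
\]
under which $\lambda_S$ is the map induced by the inclusion $P_K^G\subset D_K^G$.
\end{lemma}

\begin{proof}
For a finite group $\Gamma$ and $\Gamma$-modules $E\subset A$, the long exact cohomology sequence says that sending $a$ to the cocycle $\sigma\mapsto\sigma(a)/a$ gives an isomorphism
\[
(A/E)^\Gamma/(\text{image of }A^\Gamma)\simeq\Ker\big[H^1(\Gamma,E)\to H^1(\Gamma,A)\big].
\]
Taking $(\Gamma,E,A)=(G,E_K,T(K))$ gives the first isomorphism. For the second, note that $G$ permutes the summands of $D_K$ above $v$ transitively and that $G_w$ is the stabilizer of $w$. Projection to the chosen primes therefore identifies $D_K^G$ with $\bigoplus_{v\notin S}(T(K_w)/E_w)^{G_w}$. Now take $(\Gamma,E,A)=(G_w,E_w,T(K_w))$ and sum over $v$.

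If $t\in T(K)$ has invariant divisor, the first isomorphism sends this divisor to the cocycle $\sigma\mapsto\sigma(t)/t$, and the second sends it to the restrictions of the same cocycle to the groups $G_w$. This proves the last assertion, and shows that $\lambda_S$ does take values in the direct sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the lemma,
\[
\Coker\lambda_S=D_K^G/(P_K^G+\iota D_F)=\Coker j',\qquad
\Ker\lambda_S=(P_K\cap\iota D_F)/\iota P_F.
\]
On the other hand, $\Ker j=\iota^{-1}(P_K)/P_F$. Thus $\iota$ maps $\Ker j$ onto $\Ker\lambda_S$, with kernel
\[
(\Ker\iota+P_F)/P_F\simeq\Ker\iota/(P_F\cap\Ker\iota).
\]
The definition of $\iota$ gives
\begin{gather*}
\Ker\iota=\bigoplus_{v\notin S}(T(F_v)\cap E_w)/E_v=\bigoplus_{v\notin S}E_w^{G_w}/E_v,\\
P_F\cap\Ker\iota=(T(F)\cap E_K)/E_F=E_K^G/E_F,
\end{gather*}
and the six-term sequence follows.

If $T$ has good reduction at $v$, then Lemma \ref{good} applies over both $F_v$ and $K_w$, so that
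\[
T(F_v)\cap E_w=T(F_v)\cap T(K_w)^b=T(F_v)^b=E_v.
\]
When this holds for all $v\notin S$ we get $\Ker\iota=0$, and the first two groups vanish.
\end{proof}

\begin{remark}
By \eqref{unr}, a prime which is unramified in $K$ contributes nothing to $\Ker\iota$ either. So the four-term sequence is exact as soon as $S$ contains the primes of bad reduction that ramify in $K$.
\end{remark}

\section{The capitulation cokernel}

This section is devoted to Theorem \ref{coker}. Let $\tau\colon C_K^G\to H^1(G,P_K)\to H^2(G,E_K)$ be the composite of the two connecting maps. It kills the image of $j$, and $\widetilde\jmath\,'\colon C_F\to\Ker\tau$ denotes the resulting map. Put
\begin{align*}
B_S&=\Ker\big[H^2(G,T(K))\to H^2(G,D_K)\big],\\
\Omega&=\Coker\big[H^1(G,T(K))\to H^1(G,D_K)\big].
\end{align*}
The objects $\widetilde\jmath\,'$ and $B_S$ are those of \cite[\S5]{GA3}, where it is asserted that, if $K$ splits $T$, the long sequence of Theorem \ref{coker} is exact with $B_S$ in place of $\mathcal B$.

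\begin{example}\label{ex}
Take $F=\Q$, $K=\Q(i)$, $S=\{\infty\}$, and let $T$ be the norm one torus of $K/F$. Then $T(K)=K^*$, with the nontrivial element of $G$ acting by $x\mapsto\bar x^{-1}$. We have $C_K=0$, and $E_K=\{\pm1,\pm i\}$ has trivial action, so $H^2(G,E_K)=\Z/2$. By Hilbert's Theorem 90,
\[
H^2(G,T(K))=\{x: x\bar x=1\}/\{y/\bar y: y\in K^*\}=0,
\]
so $B_S=0$. Hence $\Coker j\to H^2(G,E_K)\to B_S$ reads $0\to\Z/2\to0$, which is not exact.
\end{example}

The argument in \cite{GA3} takes $G_w$ to act trivially on $T(K_w)/E_w$. In fact, when $K$ splits $T$, this $G_w$-module is the cocharacter lattice $X^\vee$, and $H^1(G_w,X^\vee)$ need not vanish. To allow for this, let $Z$ be the complex $T(K)\to D_K$, placed in degrees $0$ and $1$, and let $\mathcal B=\mathbb H^2(G,Z)$ be its second hypercohomology group. Let $H_v=H^2(G_w,T(K_w))$ for $v\in S$, and let $H_v$ be the \emph{image} of $H^2(G_w,E_w)$ in $H^2(G_w,T(K_w))$ for $v\notin S$. As usual, $\Sha^2(T)$ is the group of everywhere locally trivial classes in $H^2(F,T)$.

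\begin{proof}[Proof of Theorem \ref{coker}]
The terms of $Z$ are $T(K)$ and $D_K$, and its cohomology modules are $E_K$ and $C_K$. The two corresponding long exact sequences contain
\begin{gather*}
H^1(G,T(K))\to H^1(G,D_K)\to\mathcal B\to H^2(G,T(K))\to H^2(G,D_K),\\
C_K^G\xrightarrow{\ \pm\tau\ }H^2(G,E_K)\to\mathcal B\to H^1(G,C_K)\to H^3(G,E_K).
\end{gather*}
These give the first two assertions, after dividing $C_K^G$ by the image of $j$.

Now let $K$ split $T$, and let $J_K$ be the id\`ele group. Tensoring $1\to K^*\to J_K\to J_K/K^*\to1$ with $X^\vee$, we get an exact sequence
\[
H^2(G,T(K))\xrightarrow{\ \ell\ }\bigoplus_{\text{all }v}H^2(G_w,T(K_w))\to H^2(G,X^\vee\otimes J_K/K^*).
\]
By the Tate-Nakayama theorem \cite[IX, \S8 and XI]{S}, the last group is $\widehat H^0(G,X^\vee)$, which is dual to $\widehat H^0(G,X)$. By Hilbert's Theorem 90, inflation identifies $H^2(G,T(K))$ with the kernel of $H^2(F,T)\to H^2(K,T)$, and similarly at each prime. This kernel contains $\Sha^2(T)$, by the Hasse principle for the Brauer group of $K$. Hence $\Ker\ell=\Sha^2(T)$.

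By Shapiro's lemma, $H^2(G,D_K)=\bigoplus_{v\notin S}H^2(G_w,T(K_w)/E_w)$, so $B_S=\ell^{-1}(\bigoplus_vH_v)$. Finally, if $v\notin S\cup R$, then $\cO_w^*$ is cohomologically trivial, and hence so is $E_w=X^\vee\otimes\cO_w^*$ \cite[IX, \S5]{S}. Thus $H_v=0$ for such $v$, and the third sequence follows.
\end{proof}

\begin{remark}
Suppose that $K$ splits $T$ and that $H^1(G_w,X^\vee)=0$ for all $v\notin S$. Then $H^1(G,D_K)=0$, so $\mathcal B=B_S$, and $H_v=H^2(G_w,E_w)$ for $v\notin S$. In this case \cite[Theorem 1.2]{GA3} holds as stated.
\end{remark}

\section{Invertible resolutions and class groups}

We now prove Theorem \ref{inv}. A torus over a field $k$ is \emph{quasi-trivial} if it is a product of tori $R_{L/k}\Gm$ with $L/k$ finite separable, and \emph{invertible} if it is a direct factor of such a product. An invertible torus has trivial $H^1$ over every extension of $k$, by Shapiro's lemma and Hilbert's Theorem 90. In the next three statements $k$ is a non-archimedean local field with ring of integers $\cO$. The two lemmas are standard.

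\begin{lemma}\label{invb}
If $T$ is an invertible $k$-torus, then $T(k)^\circ=T(k)^b$.
\end{lemma}

\begin{proof}
The property passes to products and to direct factors, so we may take $T=R_{L/k}\Gm$. Its model is the Weil restriction of the model of $\mathbb G_{m,L}$ \cite[\S\S7.6, 10.1]{BLR}, and so contains $R_{\cO_L/\cO}\Gm$ as an open subgroup scheme. The fibers of this subgroup scheme are open in affine spaces, hence connected. It is therefore the identity component, and $T(k)^\circ=\cO_L^*=T(k)^b$.
\end{proof}

\begin{lemma}\label{norm}
For any $k$-torus $T$ and any finite unramified extension $k'/k$, the norm $N_{k'/k}$ maps $T(k')^\circ$ onto $T(k)^\circ$.
\end{lemma}

\begin{proof}
Let $\cO'$ be the ring of integers of $k'$. The norm comes from a homomorphism $R_{\cO'/\cO}(\cT^\circ_{\cO'})\to\cT^\circ$; the Weil restriction exists because $\cT^\circ$ is quasi-projective \cite[\S\S6.4, 7.6]{BLR}. Over $\cO'$ it becomes the product map $(\cT^\circ)^{[k':k]}\to\cT^\circ$. So its fiber over a point of $\cT^\circ(\cO)$ is a torsor under a smooth group scheme with connected fibers. Such a torsor has a point over the finite residue field by Lang's theorem \cite{L}, and the point lifts to $\cO$ by Hensel's lemma.
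\end{proof}

The next statement can also be deduced from the structure of the groups of components, for which see \cite[\S7]{K} and \cite[\S3]{BG}. We give a direct proof.

\begin{proposition}\label{local}
Let $0\to T_1\to Q\xrightarrow{\varphi}T\to0$ be an exact sequence of $k$-tori with $T_1$ invertible and $Q$ quasi-trivial. Then
\[
0\to T_1(k)/T_1(k)^\circ\to Q(k)/Q(k)^\circ\to T(k)/T(k)^\circ\to0
\]
is exact.
\end{proposition}

\begin{proof}
The given sequence is exact on points over every finite extension of $k$, since $T_1$ is invertible. So it suffices to show that $0\to T_1(k)^\circ\to Q(k)^\circ\to T(k)^\circ\to0$ is exact. Every character of $T_1$ extends to $Q$, so $T_1(k)\cap Q(k)^b=T_1(k)^b$. In view of Lemma \ref{invb}, only the surjectivity remains to be proved.

By Maschke's theorem, applied to the character modules, there are a homomorphism $s\colon T\to Q$ and an integer $m\ge1$ with $\varphi(s(t))=t^m$. Let $k_1$ be the maximal unramified subextension of a finite Galois splitting field of $Q$, and let $k_2/k_1$ be unramified of degree $m$. Then $Q_{k_1}=\prod R_{L_i/k_1}\Gm$ with each $L_i/k_1$ totally ramified. Thus $L_i\otimes_{k_1}k_2$ is a field, unramified over $L_i$, and a uniformizer of $L_i$ is a uniformizer of this field. Hence
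\[
Q(k_2)=Q(k_1)\,Q(k_2)^\circ.
\]

Let $x\in T(k)^\circ$. By Lemma \ref{norm}, $x=N_{k_2/k}(y)$ for some $y\in T(k_2)^\circ$. Write $y=\varphi(qu)$ with $q\in Q(k_1)$ and $u\in Q(k_2)^\circ$. The point $z=\varphi(q)=y/\varphi(u)$ lies in $T(k_1)\cap T(k_2)^\circ$, which is $T(k_1)^\circ$ by \eqref{unr}. Therefore
\[
N_{k_2/k_1}(y)=z^m\,\varphi(N_{k_2/k_1}u)=\varphi\big(s(z)\,N_{k_2/k_1}u\big)\in\varphi(Q(k_1)^\circ).
\]
Applying $N_{k_1/k}$ gives $x\in\varphi(Q(k)^\circ)$.
\end{proof}

We return to the sequence \eqref{res} over the global field $F$. Write $D(T)$ for $D_F$, and $\operatorname{div}\colon T(F)\to D(T)$ for the divisor map.

\begin{proposition}\label{global}
Suppose that $T_1$ becomes invertible over $F_v$ for every $v\notin S$, and put $M=\varphi(Q(F))$. Then there is an exact sequence
\[
0\to E(T_1)\to E(Q)\to E(T)\cap M\to C(T_1)\to C(Q)\to D(T)/\operatorname{div}M\to0.
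\]
\end{proposition}

\begin{proof}
Apply the snake lemma to the diagram
\[
\xymatrix{
0\ar[r]&T_1(F)\ar[r]\ar[d]&Q(F)\ar[r]\ar[d]&M\ar[r]\ar[d]&0\\
0\ar[r]&D(T_1)\ar[r]&D(Q)\ar[r]&D(T)\ar[r]&0,}
\]
whose bottom row is exact by Proposition \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Since $H^1(F,T_1)=0$, we have $M=T(F)$, and Proposition \ref{global} gives the sequence. By Lemma \ref{invb}, the groups $E$ and $C$ of $R_{L/F}\Gm$ are the group of $S$-units and the $S$-class group of $L$. So the terms belonging to $T_1$ and $Q$ are finitely generated, and by exactness so are the other two.
\end{proof}

\section{Flasque resolutions and class groups}

It remains to prove Theorem \ref{fl}. A torus is \emph{flasque} if its character module $X$ satisfies $\widehat H^{-1}(H,X)=0$ for all subgroups $H$ of the Galois group of its minimal splitting field. The $R$-equivalence class group of \cite[\S7]{GA3} is, by Remark \ref{compare},
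\[
C^R(T)=D(T)/\operatorname{div}RT(F).
\]
We use two classical theorems, both also used in \cite{GA3}. By Endo and Miyata \cite{EM}, a flasque torus with a cyclic splitting field is invertible (see \cite[Proposition 2, p.~184]{CTS}). By Colliot-Th\'el\`ene and Sansuc \cite[Theorem 2, p.~199]{CTS}, if $T_1$ in \eqref{res} is flasque, then $\varphi(Q(F))=RT(F)$.

\begin{proof}[Proof of Theorem \ref{fl}]
Let $v\notin S$. Over $F_v$, the torus $T_1$ is still flasque, and it is split by an unramified, hence cyclic, extension. It is therefore invertible over $F_v$. So Proposition \ref{global} applies, with $M=RT(F)$.
\end{proof}

\end{document}
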